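# A PSPACE Algorithm for Exact Multi-Objective Queries in MDPs and Lexicographic Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markov decision processes (MDPs) and stochastic games describe systems that mix choice with chance. Multi-objective queries ask for one strategy that meets several probabilistic requirements. For reachability objectives with non-absorbing targets, the exact threshold problem in MDPs was known to lie between PSPACE and EXPTIME. The lexicographic problem in games was known to lie between PSPACE and NEXPTIME ∩ coNEXPTIME. We prove that both are PSPACE-complete, even though optimal probabilities can have exponentially many digits. The upper bounds extend to all Boolean combinations of reachability and Büchi conditions.

## 1 Introduction

Markov decision processes (MDPs) are the standard model for control under probabilistic uncertainty, and stochastic games add an adversary. Their specifications rarely consist of a single goal. The basic multi-objective question is: *given target sets $T_1,\dots,T_k$ and thresholds $\theta_1,\dots,\theta_k$, does some strategy visit each $T_i$ with probability at least $\theta_i$?* [9]. In games, a common alternative is to rank the goals and optimize their probabilities lexicographically [7].

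With absorbing targets, the first question is a linear program of polynomial size. In general, a strategy must remember which targets it has visited. Existing algorithms add this memory to the states and solve the resulting exponentially large model.

```
          2^(i-1)/2^m           1/2^m           +--> fix
  (b_i) <------------- (c) -------------> [d] --+
        ------------->                          +--> goal
               1
```
*Figure 1. An MDP with states $b_1,\dots,b_m$. Play starts in $c$. The only choice is made in $d$, and* fix *and* goal *are sinks.*

Consider Fig. 1 with targets $T_i=\{b_i,\mathit{fix}\}$. A controller that must visit every $T_i$ almost surely may choose *goal* only after seeing all the $b_i$. Its best probability of reaching *goal* has exponentially many digits (Prop. 13).

| Problem | Model | Earlier bounds | Complexity |
|---|---|---|---|
| Multiple reachability, absorbing targets | MDP | in P [9] | in P |
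| Multiple reachability, almost-sure | MDP | PSPACE-complete [16] | PSPACE-complete |
| Multiple reachability, any thresholds | MDP | PSPACE-hard, in EXP [9, 16] | **PSPACE-complete** (Thm. 17) |
| Relational reachability | MDP | PSPACE-hard, in EXP [12] | **PSPACE-complete** (Cor. 21) |
| Lexicographic reachability and safety | game | PSPACE-hard, in NEXP ∩ coNEXP [7] | **PSPACE-complete** (Thm. 12) |
| Lexicographic, all objectives of Def. 2 | game | ω-regular case treated for MDPs only [6] | **PSPACE-complete** (Thm. 12) |

*Table 1. Exact threshold problems, with the number of objectives part of the input. Bold entries are proved here.*

The closest results are those of Etessami et al. [9] and Randour, Raskin and Sankur [16] for MDPs, and of Chatterjee, Katoen, Weininger and Winkler [7] for games. The last of these leaves PSPACE membership open and names the possibly exponential bit size of the value as the obstacle. To our knowledge, none of the gaps in Table 1 has been closed since.

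We close them with an idea that Suilen, van der Vegt and Junges [17] used, building on [18], for almost-sure objectives in multi-environment MDPs. There, the set of possible environments only shrinks. They solve a *local* model in which this set is frozen, and summarize each *frontier* state, where the set changes, by a recursive call. Our monotone quantity is the set of visited states (Sect. 4).

In [17], the summary of a frontier state is one bit. Here it is an exponentially long number, or a polytope of such numbers, and two further ingredients are needed. First, every local solution has a short description in terms of its frontier values, so long numbers never have to be stored (Sect. 5). Second, the polytope of achievable probabilities has only singly exponentially many vertices, which can be listed in polynomial space (Sect. 6). The appendix gives all proofs.

### Related Work

Unfolding a model by its visited targets is standard [7, 9, 10, 16]. Polynomial-space bounds were known for qualitative questions on this unfolding [10, 16], where no arithmetic is needed. Graf, Lin and Majumdar [14] study qualitative multi-objective stochastic games. Quantitative conjunctions in two-player games behave quite differently from those in MDPs [8], and we do not treat them. For multi-environment MDPs, recursion on the set of environments has also been used to approximate values [2, 5].

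Our local analysis adapts Zielonka's recursion [19] and the value-class arguments of Chatterjee [4] and of Gimbert and Horn [13]. Forejt, Kwiatkowska and Parker [11] explore Pareto curves through weighted sums. Following the comparisons of an algorithm as its parameters vary is the idea of Megiddo's parametric search [15]. Recomputing bits on demand is classical [3], as is representing long numbers by straight-line programs [1].

## 2 Background and Notation

We write $u\cdot x$ for the scalar product and $\le_{\mathrm{lex}}$ for the lexicographic order on $\mathbb R^k$.

### 2.1 Stochastic Games and MDPs

**Definition 1 (Stochastic game).** An *arena* is a finite directed graph in which every state has a successor and belongs to Max, belongs to Min, or is random. A random state $r$ carries a rational distribution $p(r,\cdot)$ whose support is its set of successors. A *stochastic game* is an arena with state set $S$ and initial state $\iota$. It is an *MDP* if Min owns no state.

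We put $n=|S|$. Models with actions take this form once each state-action pair is made a random state.

### 2.2 Strategies and Objectives

A *strategy* maps each history ending in a state of its player to a distribution over successors. It is *pure* if it never randomizes. We use $\sigma$ for Max and $\tau$ for Min. For a play, $\mathit{Occ}$ is the set of states visited and $\mathit{Inf}$ is the set of states visited infinitely often.

**Definition 2 (Objective).** An *objective* is a Boolean formula over atoms $\Diamond T$ and $\Box\Diamond T$, where $T\subseteq S$. The first atom holds if $T$ meets $\mathit{Occ}$, and the second if $T$ meets $\mathit{Inf}$.

This covers reachability, safety, Büchi, co-Büchi, parity, Rabin, Streett and Muller conditions on states.

Fix objectives $\Phi_1,\dots,\Phi_k$. For $D\subseteq J\subseteq S$, let $g(J,D)\in\{0,1\}^k$ list their truth values when $\mathit{Occ}=J$ and $\mathit{Inf}=D$. Let $\mathbf P(\sigma,\tau)\in[0,1]^k$ list their probabilities from $\iota$. In an MDP we write $\mathbf P(\sigma)$.

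### 2.3 Computing with Long Numbers

A *transducer* has a read-only input and a write-only output, and only its work space is counted. A rational is a pair of binary integers, not necessarily in lowest terms. Its *length* is the larger of the two bit lengths. A *program* is a sequence of operations $+,-,\times,\div$ applied to input entries, the constants $0$ and $1$, and earlier results.

**Lemma 3.**

(a) Suppose that $d$ transducers each use space at most $s$, and that all strings passed to or between them have length at most $2^s$. Then their composition runs in space polynomial in $d$ and $s$.

(b) Suppose that a string of length at most $2^s$ lists rationals of length at most $L$. The result of a program with $m$ operations on them has length at most $3^mL$, and it can be output in space polynomial in $m$ and $s$.

By (b), we can run any procedure that makes polynomially many arithmetic operations and sign tests, such as Gaussian elimination, on exponentially long numbers. We store the program executed so far instead of its results.

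## 3 Multi-Objective Queries and the Problem Statement

We study two decision problems. Numbers in the input are in binary, and $N$ is the input size.

> **Achievability.** Given an MDP, objectives $\Phi_1,\dots,\Phi_k$, and a Boolean combination $\psi$ of rational linear constraints in $k$ variables, is there a strategy $\sigma$ such that $\mathbf P(\sigma)$ satisfies $\psi$?

> **Lexicographic threshold.** Given a stochastic game, objectives $\Phi_1,\dots,\Phi_k$, and $\theta\in\mathbb Q^k$, is there a strategy $\sigma$ such that $\mathbf P(\sigma,\tau)\ge_{\mathrm{lex}}\theta$ for all $\tau$?

Constraints may be strict, non-strict or equalities. Multiple reachability is achievability with $\Phi_i=\Diamond T_i$ and $\psi=\bigwedge_i x_i\ge\theta_i$. The lower bounds are known.

**Theorem 4 ([7, 16]).** Both problems are PSPACE-hard, already for MDPs with reachability objectives and all thresholds equal to one.

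## 4 Local Games are Sufficient

In this section, we fix a weight vector $u\in\mathbb R^k$ and let Max maximize the expectation of $u\cdot g(\mathit{Occ},\mathit{Inf})$. We reduce this game to games with $n$ states and describe their values concisely.

### 4.1 Almost-Sure Winning

Let $\mathcal F$ be a family of sets of states. A player *dominates* an arena for $\mathcal F$ if he has a pure strategy that ensures $\mathit{Inf}\in\mathcal F$ almost surely, from every state and against every opposing strategy.

A *trap* for player $i$ is a nonempty set $U$ of states with two properties. Random states and states of $i$ in $U$ have all their successors in $U$. The opponent's states in $U$ have some successor in $U$. A trap induces an arena.

The next lemma is essentially known [4, 13]. We prove it because we need $\mathcal F$ to be given by an oracle.

**Lemma 5.** Player $i$ fails to dominate an arena for $\mathcal F$ iff, for the complement of $\mathcal F$, his opponent dominates some trap for $i$. Domination is decidable in polynomial space with membership queries to $\mathcal F$.

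### 4.2 Freezing the Visited Set

**Definition 6 ($J$-local game).** Let $\emptyset\ne J\subseteq S$ and $f\colon S\setminus J\to\mathbb R$. In the *$J$-local game*, the states outside $J$ are absorbing and form the *frontier*. A play that reaches a frontier state $t$ pays $f(t)$. Every other play pays $u\cdot g(J,\mathit{Inf})$.

**Definition 7 (Local solution).** Let $v\colon S\to\mathbb R$. Call a state *open* if it is on the frontier, or if it is random and has a successor with a different $v$-value. The function $v$ is a *local solution* if the following hold.

- **(S1)** On the frontier, $v=f$. At a state of $J$ that belongs to Max, belongs to Min, or is random, $v$ is respectively the maximum, minimum, or expectation of $v$ over the successors.
- **(S2)** For each $x\in v(S)$, form the *class arena* on $v^{-1}(x)$ by making open states absorbing and deleting the edges that leave the class. Max dominates it for the sets $D$ that contain an open state or satisfy $u\cdot g(J,D)\ge x$. Min dominates it for the sets $D$ that contain an open state or satisfy $u\cdot g(J,D)\le x$.

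By (S1), each class arena is indeed an arena.

**Theorem 8.** The $J$-local game has a value from every state, and this value is the unique local solution. Both players have pure optimal strategies that depend only on the class arenas and the families in (S2).

For $s\in J$, the *game from $(s,J)$* starts in $s$ and pays $u\cdot g(J\cup\mathit{Occ},\mathit{Inf})$. The original game is the game from $(\iota,\{\iota\})$.

**Corollary 9.** The game from $(s,J)$ has a value $\mathrm{val}_u(s,J)$. It equals $v(s)$, where $v$ is the local solution for $f(t)=\mathrm{val}_u(t,J\cup\{t\})$. It is optimal to start the optimal local strategy for the current visited set whenever that set grows.

### 4.3 Short Descriptions of Local Solutions

**Definition 10 (Profile).** A *profile* $\pi$ at $J$ partitions $S$ into blocks and gives each block one *witness*. The witness is a frontier state in the block, a set $D\subseteq J$, or a random state of $J$ in the block.

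A profile defines a Markov chain on its blocks. A block with a random witness $r$ moves according to $p(r,\cdot)$, and all other blocks are absorbing. We require that every block can reach an absorbing one.

Given vectors $F(t)\in\mathbb Q^k$ for $t\notin J$, label each absorbing block by $F(t)$ or $g(J,D)$, according to its witness. Let $X^\pi(s)\in\mathbb Q^k$ be the expected label at absorption, starting from the block of $s$.

A profile takes $O(n^2)$ bits, however long the numbers in $F$ are.

**Lemma 11.** If $f(t)=u\cdot F(t)$ for all $t\notin J$, then the local solution is $s\mapsto u\cdot X^\pi(s)$ for some profile $\pi$.

## 5 A Recursive PSPACE Algorithm for Lexicographic Objectives

**Theorem 12.** For every stochastic game and objectives $\Phi_1,\dots,\Phi_k$, there are a vector $x^*\in\mathbb Q^k$ and pure strategies $\sigma^*,\tau^*$ such that
$$\mathbf P(\sigma,\tau^*)\le_{\mathrm{lex}}x^*\le_{\mathrm{lex}}\mathbf P(\sigma^*,\tau)\qquad\text{for all }\sigma,\tau .$$
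The *lexicographic value* $x^*$ can be output in polynomial space. The lexicographic threshold problem is PSPACE-complete.

We first explain why a direct recursion fails, and then develop the algorithm.

### 5.1 Values Do Not Fit on the Stack

Corollary 9 suggests computing the frontier values recursively and storing them. The obstacle anticipated in [7] is real and rules this out.

**Proposition 13.** In Fig. 1, the lexicographic value for $\Diamond T_1,\dots,\Diamond T_m,\Diamond\{\mathit{goal}\}$ is $(1,\dots,1,c_m)$, where the reduced denominator of $c_m$ has $\Omega(2^m)$ bits.

Rounding the values is not an evident remedy, because a lexicographic objective depends on exact ties in its earlier components.

### 5.2 Value Tables

For $w\in\mathbb R^k$, define a total order $\preceq_w$ on $\mathbb R^k$ by comparing $w\cdot y$ first and breaking ties lexicographically. In particular, $\preceq_0$ is the lexicographic order. Put
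$$w_\varepsilon=w+(\varepsilon,\varepsilon^2,\dots,\varepsilon^k).$$
On any finite set, and for all small enough $\varepsilon>0$, we have $y\preceq_w y'$ iff $w_\varepsilon\cdot y\le w_\varepsilon\cdot y'$.

**Definition 14 (Table).** The *table* $X_w$ assigns a vector to every pair $(s,J)$ with $s\in J$, by downward induction on $|J|$. Let $F(t)=X_w(t,J\cup\{t\})$ for $t\notin J$.

A profile $\pi$ *passes* if $X^\pi$ satisfies (S1) and (S2) when these are read with vectors: $F$ replaces $f$, $g(J,D)$ replaces $u\cdot g(J,D)$, and $\preceq_w$ replaces $\le$. We set $X_w(s,J)=X^\pi(s)$ for the first passing profile in a fixed enumeration. We write $x_w=X_w(\iota,\{\iota\})$.

The *test set* $Y_w(J)$ consists of the vectors
$$F(t),\qquad g(J,D),\qquad X^\pi(s),\qquad \sum_{s'}p(r,s')X^\pi(s'),$$
over all frontier states $t$, sets $D\subseteq J$, profiles $\pi$, states $s$, and random states $r\in J$.

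The test set has $2^{O(n^2)}$ elements and depends only on the entries of $X_w$ for sets of size $|J|+1$. Given these entries, whether a profile passes depends on $w$ only through the restriction of $\preceq_w$ to $Y_w(J)$.

**Lemma 15.** The table $X_w$ is well defined. There are pure strategies $\sigma_w,\tau_w$ and an open set $O_w\subseteq\mathbb R^k$, containing $w_\varepsilon$ for all small $\varepsilon>0$, such that
$$u\cdot\mathbf P(\sigma,\tau_w)\le u\cdot x_w\le u\cdot\mathbf P(\sigma_w,\tau)\qquad\text{for all }u\in O_w\text{ and all }\sigma,\tau .$$

### 5.3 Recursive Computation of Tables

**Algorithm 1.** Computing a table.
```
function TABLE(w)
  for l = n down to 1                    // one transducer per level
    for each J ⊆ S with |J| = l
      F(t) ← X_w(t, J ∪ {t}) for t ∉ J   // bits recomputed on demand
      π ← first profile at J that passes
      output X_w(s, J) = X^π(s) for s ∈ J
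```

A stack frame of Alg. 1 holds a set $J$, a profile, a short program, and positions within long numbers. When it needs a bit of a frontier value, it calls the level for the larger sets.

**Lemma 16.** For rational $w$, Alg. 1 runs in space polynomial in $N$ and the logarithm of the length of $w$. The entries of $X_w$ have length at most $2^{\mathrm{poly}(N)}$, for a polynomial that does not depend on $w$.

Lemmas 15 and 16 with $w=0$ give Thm. 12.

## 6 A PSPACE Algorithm for Achievability in MDPs

We now assume that the game is an MDP. Let $\mathcal A$ be the set of all vectors $\mathbf P(\sigma)$.

**Theorem 17.** The set $\mathcal A$ is the convex hull of $2^{\mathrm{poly}(n,k)}$ rational vectors, each attained by a pure strategy. A list of these vectors can be output in polynomial space. Achievability is PSPACE-complete.

### 6.1 Tables Generate the Achievable Set

**Lemma 18.** For every $w\in\mathbb R^k$, we have $x_w=\mathbf P(\sigma_w)$. Moreover, $\mathcal A=\mathrm{conv}\{x_w\mid w\in\mathbb R^k\}$.

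A table chooses a profile for each of $2^n-1$ sets, so counting these choices gives a doubly exponential bound. However, all choices are made by the same $k$-dimensional vector $w$. Once the table is fixed on the larger sets, the next level is determined by the position of $w$ among exponentially many hyperplanes. Each level therefore multiplies the number of tables by only a singly exponential factor.

### 6.2 Listing All Tables

Let $X_w^\ell$ be the restriction of $X_w$ to sets of size at least $\ell$, so that $X_w^{n+1}$ is empty.

Let $H_\ell(w)$ consist of the unit vectors, their negatives, and all nonzero differences $y-y'$ with $y,y'\in Y_w(J)$ for some $J$ with $|J|\ge\ell$. This set is determined by $X_w^{\ell+1}$.

For every choice of $k-1$ linearly independent vectors from a set $H$, Gaussian elimination gives a nonzero vector orthogonal to them. Call this vector and its negative *rays* of $H$. Let $\mathrm{Sample}(H)$ be the list of all sums of $k$ rays.

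**Lemma 19.** For all $w\in\mathbb R^k$ and $1\le\ell\le n$, the list $\mathrm{Sample}(H_\ell(w))$ contains a vector $w'$ with $X_{w'}^\ell=X_w^\ell$.

**Algorithm 2.** Listing the generators of $\mathcal A$.
```
function POINTS
  W_{n+1} ← (0)
  for l = n down to 1                    // one transducer per level
    W_l ← concatenation of Sample(H_l(w)) over all w in W_{l+1}
  output x_w for each w in W_1
```

**Lemma 20.** Alg. 2 outputs every vector $x_w$ with $w\in\mathbb R^k$, and no others. Its output has $2^{\mathrm{poly}(n,k)}$ items, and it runs in polynomial space.

### 6.3 Deciding Queries

A point of $\mathcal A$ is a convex combination of $k+1$ items of this list. We can therefore enumerate their indices and solve a small linear program with long coefficients, which proves Thm. 17.

Two related problems follow. A *relational query* asks for strategies $\sigma_1,\dots,\sigma_q$ such that given probabilities $\Pr^{\sigma_{i_j}}_{s_j}(\Phi_j)$, taken from given start states $s_j$, satisfy a Boolean combination of linear constraints. This includes the relational reachability queries of [12] over general strategies. A *percentile query* [16] asks for one strategy under which several payoffs, each computed from one dimension of a weight function, meet given bounds with given probabilities.

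**Corollary 21.** Relational queries are PSPACE-complete, already for reachability objectives and one constraint. Multi-dimensional percentile queries for the payoffs $\inf$, $\sup$, $\liminf$ and $\limsup$ are in PSPACE, and they are PSPACE-complete for $\sup$.

## 7 Conclusion

Exact achievability in MDPs and the lexicographic threshold problem in stochastic games are PSPACE-complete for Boolean combinations of reachability and Büchi conditions. The local-and-frontier recursion of [17] thus remains effective when frontier states carry exponentially long numbers or polytopes.

Our algorithms recompute heavily and are meant as complexity bounds. They also assume objectives given on the states of the model, since a product with automata can be exponentially large. It would be useful to know whether the singly exponential vertex bound improves the guarantees of practical weighted-sum methods.

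# Appendix

## A Proofs and Auxiliary Material of Sects. 2 and 3

**Proof of Lemma 3.** (a) Simulate the last transducer, storing its work tape and the position of its input head. When it reads a symbol, rerun the preceding transducer and count its output symbols up to that position. Apply the same rule recursively. At most $d$ simulations are active at a time, and each stores $O(s)$ bits.

(b) An operation on two fractions uses at most three integer multiplications and one addition or subtraction. It takes length $L\ge1$ to at most $2L+1\le3L$. These integer operations are computable in logarithmic space. Apply (a) to $m$ transducers, each of which copies the list and appends one result. All intermediate strings have length $2^{O(s+m)}$. ∎

**Proof of Theorem 4.** We recall the reduction. Take a quantified Boolean formula whose matrix is in conjunctive normal form. Create one state per variable, in quantifier order. It belongs to Max if the variable is existential, and it tosses a fair coin otherwise. Its two successors are the literals of the variable, and both lead to the next variable, or finally to a sink.

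Let $T_i$ be the set of literals of clause $i$. Some strategy visits every $T_i$ almost surely iff the formula is true. For a vector of probabilities, being lexicographically at least $(1,\dots,1)$ means being equal to it, so the reduction applies to both problems. ∎

## B Proofs and Auxiliary Material of Sect. 4

We use the following *restart principle*. Suppose that a player starts a dominating strategy for a subarena afresh each time the play enters it. Then he wins almost every play that eventually stays there. Indeed, for each entry time, the plays that stay from that time on and are lost form a null set. There are countably many entry times.

**Proof of Lemma 5.** Let $\bar\imath$ be the opponent of $i$. Put $\mathcal F_i=\mathcal F$, and let $\mathcal F_{\bar\imath}$ be its complement. Domination always refers to the player's own family, and both players dominate the empty set.

In an arena $U$, let $\mathrm{Attr}_i(Z)$ be the least superset of $Z$ that contains

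- every random state or state of $i$ with some successor in it, and
- every state of $\bar\imath$ with all successors in it.

From this set, a memoryless *attractor strategy* of $i$ reaches $Z$ within $|U|$ steps with probability bounded away from zero. If $i$ uses it and the attractor is visited infinitely often, then $Z$ is visited almost surely. The complement of the attractor is empty or a trap for $i$. A trap for $i$ within a trap for $i$ is a trap for $i$ in $U$.

We first show the following, for either player.

$(*)$ If $U\in\mathcal F_i$, then $i$ dominates $U$ iff he dominates $U_c=U\setminus\mathrm{Attr}_i(\{c\})$ for every $c\in U$.

If $i$ dominates $U$, he dominates every trap for $i$, since only his opponent is restricted there. Conversely, let $i$ play in rounds, taking the states $c$ in cyclic order. In the round for $c$, he uses the attractor strategy outside $U_c$ and restarts his dominating strategy whenever the play enters $U_c$. The round ends when $c$ is visited. If all rounds end, then $\mathit{Inf}=U\in\mathcal F_i$. Almost every play with an unending round eventually stays in $U_c$, and is won by the restart principle. This proves $(*)$.

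If $\bar\imath$ dominates a trap for $i$, then $i$ does not dominate $U$. We prove the converse for both players by induction on $|U|$. Suppose that $\bar\imath$ dominates no trap for $i$. By induction, $i$ then dominates every trap for $i$ that is smaller than $U$.

- If $U\in\mathcal F_i$, then $i$ dominates $U$ by $(*)$.
- Suppose that $U\in\mathcal F_{\bar\imath}$. The set $U$ is itself a trap for $i$, so $\bar\imath$ does not dominate it. By $(*)$, he fails to dominate some $U'=U\setminus\mathrm{Attr}_{\bar\imath}(\{c\})$. By induction, $i$ dominates a trap $Z$ for $\bar\imath$ in $U'$, which is also a trap for $\bar\imath$ in $U$. Player $i$ also dominates $U\setminus\mathrm{Attr}_i(Z)$. He uses his dominating strategies on these two sets, with restarts, and the attractor strategy elsewhere. Almost every play enters $Z$ and stays there, or eventually stays outside the attractor. Hence $i$ dominates $U$.

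To decide whether $i$ dominates $U$, use $(*)$ if $U\in\mathcal F_i$. Otherwise, enumerate the traps for $i$ and test whether $\bar\imath$ dominates one. The only call on an arena that is not smaller is the call on $U$ itself, and that call uses $(*)$. The recursion depth is thus at most $2|U|$, and each frame has polynomial size. ∎

**Proof of Theorem 8.** *Every local solution is the value.* Let $v$ be a local solution. Max plays the dominating strategy of the current class arena. He restarts it whenever the play changes class or has just left an open state.

Against any strategy of Min, (S1) makes the sequence $v(s_0),v(s_1),\dots$ a bounded submartingale. It takes finitely many values, so almost surely it is eventually constant, say equal to $x$. Each visit to an open random state of $J$ changes $v$ with probability bounded away from zero. Such visits therefore occur finitely often almost surely.

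Thus almost every play either reaches a frontier state, where it pays $x$, or eventually stays among the non-open states of one class. In the second case it almost surely pays at least $x$, by (S2) and the restart principle. The expected payoff is at least $\mathbb E[\lim_j v(s_j)]\ge v(s_0)$. The argument for Min is symmetric. So $v$ is the value, and the two strategies are optimal and have the stated form.

*A local solution exists.* Let $v(s)=\sup_\sigma\inf_\tau\mathbb E_s^{\sigma,\tau}[\text{payoff}]$. The payoff does not depend on finite prefixes, so conditioning on the first step gives (S1).

Fix $x\in v(S)$. There are finitely many payoffs and $v$-values. Choose $\eta>0$ such that each of them equals $x$ or differs from $x$ by at least $\eta$.

Suppose that Max does not dominate the class arena of $x$. By Lemma 5, Min dominates a trap $Z$ for Max, for the complementary family. The trap has no open state, because Max wins from open states. From $s\in Z$, let Min follow this dominating strategy in the local game. Almost every play that stays in $Z$ pays at most $x-\eta$. The play leaves $Z$ only if Max leaves the class, and then it moves to a state with $v\le x-\eta$. Against any fixed strategy of Max, Min can continue from there with expected payoff at most $x-\eta/2$. Hence $v(s)\le x-\eta/2$, a contradiction.

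Suppose instead that Min does not dominate the class arena. Then Max dominates a trap for Min that has no open state. Almost every play that stays in it pays at least $x+\eta$. If Min leaves it, the play moves to a state with $v\ge x+\eta$, from which Max can guarantee $x+\eta/2$. Hence $v\ge x+\eta/2$ on the trap, again a contradiction. This proves (S2). ∎

**Proof of Corollary 9.** Use downward induction on $|J|$. Let Max follow his optimal local strategy until a state $t\notin J$ is reached, and then his optimal strategy from $(t,J\cup\{t\})$.

A play that stays in $J$ has the same payoff as in the local game. Conditional on any history that leaves $J$ at $t$, the expected payoff is at least $f(t)$. So Max guarantees $v(s)$. Symmetrically, Min holds the expected payoff to at most $v(s)$. ∎

**Proof of Lemma 11.** Take the classes of the local solution $v$ as blocks. If a class contains an open state, choose one as its witness. Otherwise, play the two dominating strategies of (S2) against each other. Almost surely the set $D=\mathit{Inf}$ satisfies $u\cdot g(J,D)=x$, where $x$ is the value of the class. Choose such a $D$ as the witness.

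By (S1), an open random state of $J$ has a successor with strictly larger value. Every block can therefore reach an absorbing block, and we have a profile $\pi$. On absorbing blocks, $v$ is the scalar product of $u$ with the label. On the other blocks, $v$ equals its expectation after one step. These equations have a unique solution in an absorbing Markov chain, so $v=u\cdot X^\pi$. ∎

## C Proofs and Auxiliary Material of Sect. 5

**Proof of Proposition 13.** The state $d$ is reached almost surely. To give every $\Diamond T_i$ probability one, Max must choose *fix* whenever some $b_i$ is unvisited. Otherwise he can choose *goal*. So $c_m$ is the probability that all the $b_i$ are visited before $d$.

For $I\subseteq\{1,\dots,m\}$, the probability of reaching $d$ before every $b_i$ with $i\in I$ is $1/(1+\sum_{i\in I}2^{i-1})$. By inclusion-exclusion,
$$c_m=\sum_{I\subseteq\{1,\dots,m\}}\frac{(-1)^{|I|}}{1+\sum_{i\in I}2^{i-1}}.$$
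Each of $1,\dots,2^m$ occurs exactly once as a denominator. A prime in $(2^{m-1},2^m]$ divides exactly one of them, so it divides the reduced denominator of $c_m$. By the prime number theorem, the product of these primes has $\Omega(2^m)$ bits. ∎

**Proof of Lemma 15.** Suppose that the table is defined on all sets larger than $J$. Say that $u$ *agrees with $w$ at $J$* if $u\cdot y<u\cdot y'$ whenever $y,y'\in Y_w(J)$ and $y\prec_w y'$. This is a finite system of strict inequalities, and $w_\varepsilon$ satisfies it for all small $\varepsilon>0$.

For such a $u$, the map $y\mapsto u\cdot y$ is injective and order-preserving on $Y_w(J)$. Every equality or inequality in the vector form of (S1) and (S2) is between elements of $Y_w(J)$. Therefore $\pi$ passes iff $u\cdot X^\pi$ is the local solution for $u$ and $f=u\cdot F$. By Lemma 11, some profile passes, so the table is defined at $J$. The class arenas and the families in (S2) are the same for all these $u$.

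Let $O_w$ be the set of vectors that agree with $w$ at every $J$. It is open and contains $w_\varepsilon$ for all small $\varepsilon>0$. By Cor. 9 and downward induction,
$$\mathrm{val}_u(s,J)=u\cdot X_w(s,J)\qquad\text{for all }u\in O_w .$$
By Thm. 8, the optimal local strategies can be chosen independently of $u\in O_w$. Combining them as in Cor. 9 gives $\sigma_w$ and $\tau_w$. ∎

**Proof of Lemma 16.** View level $\ell$ as a transducer. It reads the instance, $w$, and the table on sets larger than $\ell$. It copies them and appends the entries for sets of size $\ell$.

The transducer enumerates the sets $J$ and the profiles at $J$ in polynomial space. Absorption probabilities are obtained by Gaussian elimination. Hence every coordinate of every vector in $Y_w(J)$ is the result of a program with at most $m=\mathrm{poly}(N)$ operations. Its inputs are transition probabilities and entries of the preceding level.

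By Lemma 3(b), two such vectors can be compared under $\preceq_w$ within the required space. These comparisons suffice to check (S1), build the class arenas, and answer the membership queries needed by Lemma 5 for (S2). The entries of the first passing profile are then output using Lemma 3(b).

The vector $w$ is used only in comparisons. Each level therefore multiplies the maximum entry length by at most $3^m$, so all entries have length at most $3^{mn}N$. There are at most $kn2^n$ of them. Lemma 3(a), applied to the $n$ levels, gives the space bound. ∎

**Proof of Theorem 12.** Take $x^*=x_0$, $\sigma^*=\sigma_0$ and $\tau^*=\tau_0$. Fix $\tau$ and put $h=\mathbf P(\sigma^*,\tau)-x^*$. Lemma 15 gives $\sum_i\varepsilon^ih_i\ge0$ for all small $\varepsilon>0$. So $h=0$ or its first nonzero coordinate is positive. The inequality for $\tau^*$ is symmetric.

The threshold problem therefore has a positive answer iff $x^*\ge_{\mathrm{lex}}\theta$. By Lemmas 16 and 3, we can output $x^*$ and make this comparison in polynomial space. Theorem 4 gives hardness. ∎

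## D Proofs and Auxiliary Material of Sect. 6

**Proof of Lemma 18.** In an MDP, Lemma 15 says that
$$u\cdot\mathbf P(\sigma)\le u\cdot x_w\le u\cdot\mathbf P(\sigma_w)\qquad\text{for all }u\in O_w\text{ and all }\sigma .$$
Taking $\sigma=\sigma_w$ shows that $\mathbf P(\sigma_w)-x_w$ is orthogonal to a nonempty open set. Hence $\mathbf P(\sigma_w)=x_w$. The set $\mathcal A$ is convex, because an initial random choice among strategies is equivalent to a single strategy (Kuhn's theorem). So $\mathcal A$ contains the stated hull.

There are finitely many choices of profiles, hence finitely many vectors $x_w$, and their hull is closed. Taking $u=w_\varepsilon$ and letting $\varepsilon\to0$ gives $w\cdot\mathbf P(\sigma)\le w\cdot x_w$ for all $w$ and $\sigma$. No hyperplane therefore strictly separates a point of $\mathcal A$ from the hull. ∎

**Proof of Lemma 19.** Put $H=H_\ell(w)$, which is closed under negation, and let
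$$K=\{u\in\mathbb R^k\mid u\cdot h>0\text{ for all }h\in H\text{ with }0\prec_w h\}.$$
This open cone is nonempty, since it contains $w_\varepsilon$ for small $\varepsilon>0$. It lies in an orthant, since $H$ contains the unit vectors. Its closure is thus a pointed, full-dimensional polyhedral cone with interior $K$.

Such a cone has $k$ linearly independent extreme rays. Each is orthogonal to $k-1$ linearly independent vectors of $H$, so it is spanned by a ray of $H$. The sum $w'$ of these $k$ rays lies in $K$ and belongs to $\mathrm{Sample}(H)$.

Since $w'\in K$, the orders $\preceq_{w'}$ and $\preceq_w$ agree on $Y_w(J)$ whenever $|J|\ge\ell$. Now use downward induction on $|J|$. If the two tables agree on larger sets, then $Y_{w'}(J)=Y_w(J)$, and the same profiles pass at $J$. The tables therefore agree at $J$ as well. ∎

**Proof of Lemma 20.** *Correctness.* We show by downward induction on $\ell$ that for every $w\in\mathbb R^k$, some $w'$ in $W_\ell$ has $X_{w'}^\ell=X_w^\ell$. This is trivial for $\ell=n+1$. For $\ell\le n$, take $w''$ in $W_{\ell+1}$ with $X_{w''}^{\ell+1}=X_w^{\ell+1}$. Then $H_\ell(w'')=H_\ell(w)$, and Lemma 19 supplies $w'$. The case $\ell=1$ shows that every $x_w$ is output.

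*Size.* An element of $H_\ell(w)$ is either a signed unit vector or is named by a set $J$ and two elements of $Y_w(J)$. There are at most $h=2^{O(n^2)}+2k$ names. Even with repetitions, $\mathrm{Sample}(H_\ell(w))$ has at most $(2h^{k-1})^k$ items. Hence
$$|W_1|\le(2h^{k-1})^{kn}=2^{\mathrm{poly}(n,k)}.$$

*Space.* The transducer for level $\ell$ keeps a pointer to the current $w$ in $W_{\ell+1}$. It enumerates $k(k-1)$ names and $k$ signs. The corresponding sum of rays is the result of a polynomial-length program on the instance and the entries of $X_w$, whose bits are supplied by Lemma 16.

Those entries have length $2^{\mathrm{poly}(N)}$ regardless of $w$. So every $W_\ell$ is a string of length $2^{\mathrm{poly}(N)}$, and each level runs in polynomial space. Compose the $n$ levels and the output step by Lemma 3(a). ∎

**Proof of Theorem 17.** Lemmas 18 and 20 give the first two claims, and Thm. 4 gives hardness. It remains to decide $\psi$ in polynomial space.

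Write each constraint of $\psi$ as a comparison of an affine form $a_j(x)$ with zero. Enumerate the assignments of a sign in $\{-,0,+\}$ to each form that make $\psi$ true. Also enumerate the indices of $k+1$ items $y_0,\dots,y_k$ in the output of Alg. 2, allowing repetitions. Both choices take polynomially many bits.

For each choice, put $x=\sum_i\mu_iy_i$ and consider the following system in the variables $\mu_0,\dots,\mu_k,t$:
$$\mu_i\ge0,\qquad\sum_i\mu_i=1,\qquad0\le t\le1,$$
together with $a_j(x)\le-t$, $a_j(x)=0$, or $a_j(x)\ge t$, according to the sign of $a_j$. By Carathéodory's theorem, some point of $\mathcal A$ satisfies $\psi$ iff one of these systems has a solution with $t>0$.

The solution set of each system is bounded, so if it has such a solution, it has one at a vertex. Enumerate all sets of $k+2$ constraints. For each linearly independent set, solve the corresponding equations by Gaussian elimination, and test the other constraints and $t>0$. Each test takes polynomially many arithmetic operations on the $y_i$. By Lemmas 3 and 20, the whole procedure uses polynomial space. ∎

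**Proof of Corollary 21.** Suppose that a relational query mentions $r$ distinct pairs of a strategy variable and a start state. Take one copy of the MDP for each pair. Add a random initial state that moves to the start state of each copy with probability $1/r$. Replace $\Phi_j$ by the objective of entering the appropriate copy and satisfying $\Phi_j$ there.

A history includes its start state, so the behaviours of one strategy from different start states can be chosen independently. Strategies in the new MDP therefore yield exactly the probability vectors of the relational query, divided by $r$. Rescale the constraints and apply Thm. 17. For hardness, use the MDP of Thm. 4 with the single constraint $\sum_{i=1}^k\Pr^\sigma_\iota(\Diamond T_i)\ge k$.

For percentile queries, place the weights of actions on their random states. Fix a dimension and a bound. Let $T$ be the set of these states whose weight meets the bound, and let $T'$ be the set of those whose weight does not. The events that the $\sup$, $\inf$, $\limsup$ and $\liminf$ of the weights meet the bound are respectively
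$$\Diamond T,\qquad\neg\Diamond T',\qquad\Box\Diamond T,\qquad\neg\Box\Diamond T'.$$
Theorem 17 applies. Hardness for $\sup$ follows from Thm. 4 by using one dimension to indicate each target. ∎
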